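\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rand}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\ud}{\bar d}

\begin{document}

\title{A structure theorem for hyperbolic digraphs and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the underlying graph of every rooted digraph that is hyperbolic in the sense of Gray and Kambites is Gromov hyperbolic and, up to bi-Lipschitz equivalence, a tree of the strong components of the digraph.
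This applies to all hyperbolic monoids.
We deduce a classification in the cancellative case: if a finitely generated cancellative hyperbolic monoid is not a group, then its undirected Cayley graph is quasi-isometric either to a ray or to the free product of its group of units with a free group of rank~$2$.
This determines the forward boundaries of these monoids.
We also solve two problems of Hamann on the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Gray and Kambites~\cite{GK} introduced a thin triangle condition for digraphs that respects the directions of the edges, and they used it to define hyperbolic monoids.
Since then, several parts of the theory of hyperbolic groups have been carried over.
Left cancellative hyperbolic monoids are finitely presented and have solvable word problem~\cite{GK}.
Under two boundedness assumptions, Hamann proved that hyperbolicity is invariant under quasi-isometries~\cite{H-QI} and constructed a boundary~\cite{H-Bound}.
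He also showed that cancellative hyperbolic monoids with infinite boundary have free submonoids of rank~$2$, see~\cite{H-Free}.

These results leave open what hyperbolic monoids and their boundaries look like, and in particular whether the directions of the edges lead to geometries that do not occur for groups.
In this paper, we will prove a structure theorem for all hyperbolic monoids, and we will use it to answer these questions for the cancellative ones.

Let $D$ be a hyperbolic digraph with a root, that is, a vertex from which all others can be reached.
We assume nothing else about~$D$.
In Section~\ref{sec_under}, we show that its underlying undirected graph~$\Gamma$ is Gromov hyperbolic.
So for monoids, the notion of Gray and Kambites implies the undirected one that was studied e.\,g.\ by Cassaigne and Silva~\cite{CS}.
Our main result, Theorem~\ref{thm_main}, says much more:
\emph{up to a bi-Lipschitz change of the metric, $\Gamma$ consists of the strong components of~$D$, joined by single edges in the pattern of a tree.}
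In particular, if $D$ has no directed cycles, then $\Gamma$ is quasi-isometric to a tree.
Without a root, all this is false, since the square grid has a hyperbolic orientation, see \cite[Section~2]{GK}.

In Section~\ref{sec_bound}, we turn to the boundary from~\cite{H-Bound}.
For rooted locally finite digraphs, we identify its forward part with the Gromov boundary of~$\Gamma$, and we show that every non-trivial connected component of that space comes from a single strong component.
Hamann \cite[Problem~10.4]{H-Bound} asked whether the semiconnected components of the boundary correspond to the components of the ordered set of ends.
We prove this for rooted digraphs and show that it fails for digraphs with a base of two vertices.

Section~\ref{sec_monoids} contains the classification.
Let $M$ be a finitely generated cancellative hyperbolic monoid with group of units~$G$.
Then \emph{either $M=G$, or the undirected Cayley graph of~$M$ is quasi-isometric to a ray, or it is quasi-isometric to the group $G\ast F_2$}, where $F_2$ is free of rank~$2$ (Theorem~\ref{thm_class}).

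We collect consequences in Section~\ref{sec_appl}.
Apart from a single point, the forward boundaries of these monoids are precisely the boundaries of hyperbolic groups.
A cancellative hyperbolic semigroup has $0$, $1$, $2$ or $2^{\aleph_0}$ boundary points.
In \cite[Corollary~11.2]{H-Bound}, the values $0$, $1$, $2$ and~$\infty$ were obtained under a separation assumption.
That assumption can indeed fail, which answers \cite[Problem~11.3]{H-Bound}.
Finally, we obtain a Muller--Schupp theorem: the word problem of~$M$ is context-free if and only if $G$ is virtually free.

The closest earlier structure results that we know concern special monoids, those whose defining relations all have the form $w=1$.
There, a tree of strong components can be derived from the presentation, see Gray and Steinberg~\cite{GS}, and Nyberg-Brodda~\cite{NB} proved a Muller--Schupp theorem.
In our situation, the tree has to be found from the geometry alone.
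We use a variant of the layering construction of Chepoi and Dragan~\cite{CD} and Manning~\cite{Manning}; see Hume~\cite{Hume} for a general criterion for a space to be quasi-isometric to a tree of given pieces.
The step that has no undirected counterpart is Lemma~\ref{lem_cone}.
The classification also uses the method of Papasoglu and Whyte~\cite{PW} for comparing free products.

\section{Preliminaries}\label{sec_prelim}

In this section, we fix our notation and state the results on undirected graphs that we will apply.

\subsection{Digraphs}

Let $D$ be a digraph.
For vertices $x,y$, let $d(x,y)\in\N\cup\{\infty\}$ be the least length of a directed path from $x$ to~$y$.
A directed path of that length is an \emph{$x$-$y$ geodesic}.
We say that $x$ \emph{reaches} $y$ if $d(x,y)<\infty$.
The \emph{strong components} of~$D$ are the classes of vertices that reach each other.
A directed path with both end vertices in a strong component stays in that component.
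A \emph{root} is a vertex that reaches all vertices.
For $X\sub V(D)$, we set
\[
\cB^+_r(X):=\{y\mid d(X,y)\leq r\}\qquad\text{and}\qquad\cB^-_r(X):=\{y\mid d(y,X)\leq r\}.
\]
We identify paths with their vertex sets where convenient.
If $u$ precedes $v$ on a path~$P$, where we allow $u=v$, then $uPv$ is the subpath between them, and $Pu$ and $uP$ are the subpaths up to~$u$ and from~$u$ on.
A \emph{ray} is a directed path $x_0x_1\ldots$ and an \emph{anti-ray} is a directed path $\ldots x_1x_0$, both with pairwise distinct vertices.

The \emph{underlying graph} $\Gamma$ of~$D$ is the simple graph obtained by forgetting the directions.
We denote its metric by~$\ud$ and set $N_r(X):=\{y\mid\ud(X,y)\leq r\}$.
Adjacency and diameters refer to~$\Gamma$ unless stated otherwise.
To avoid confusion, we speak of \emph{shortest paths} in undirected graphs and keep the word geodesic for digraphs.

\subsection{Thin triangles}

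Following~\cite{GK}, we call $D$ \emph{$\delta$-hyperbolic} if, for every $x$-$y$ geodesic~$P$, every $y$-$z$ geodesic~$Q$ and every $x$-$z$ geodesic~$R$, we have
\[
P\sub\cB^+_\delta(R)\cup\cB^-_\delta(Q),\quad
Q\sub\cB^+_\delta(P)\cup\cB^-_\delta(R),\quad
R\sub\cB^+_\delta(P)\cup\cB^-_\delta(Q).
\]
It is \emph{hyperbolic} if this holds for some~$\delta$, which we always take to be a positive integer.
The definition in~\cite{H-Bound} asks cyclically oriented triangles to be thin, too.
So our theorems apply to it as well, and our two examples have no directed cycles.

From Section~\ref{sec_bound} on, we need the following two properties from~\cite{H-Bound}, where $f\colon\N\to\N$ is some function.
\begin{enumerate}[(B1)]
\item If $y,z\in\cB^+_r(x)$ and $y$ reaches~$z$, then $d(y,z)\leq f(r)$.
\item If $y,z\in\cB^-_r(x)$ and $y$ reaches~$z$, then $d(y,z)\leq f(r)$.
\end{enumerate}
Hyperbolic digraphs of bounded in- and out-degree have both properties by \cite[Lemma~3.1]{GK}.

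\subsection{Hyperbolic graphs}

A connected graph is \emph{Gromov hyperbolic} with constant~$H$ if each side of every triangle of shortest paths lies in the $H$-neighbourhood of the other two.
We use the standard facts on the stability of quasi-geodesics and on the Gromov boundary $\rand\Gamma$ and its invariance under quasi-isometries, see \cite[Chapter~III.H]{BH}.
If $\Gamma$ is locally finite, then two points of $\rand\Gamma$ lie in the same connected component if and only if they belong to the same end of~$\Gamma$, see \cite[Proposition~7.5.17]{GH}.

The following criterion goes back to Masur and Schleimer~\cite{MS}.
We use Bowditch's version.

\begin{prop}\label{prop_guess}\cite[Proposition~3.1]{Bowditch}
For every $h\geq 0$ there is $H\geq 0$ with the following property.
Let $\Gamma$ be a connected graph and, for all vertices $x,y$, let $L(x,y)$ be a connected subgraph containing $x$ and~$y$ such that
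\begin{enumerate}[\rm (1)]
\item $L(x,y)\sub N_h(L(x,z)\cup L(z,y))$ for all $x,y,z$ and
\item $L(x,y)$ has diameter at most~$h$ if $x$ and $y$ are equal or adjacent.
\end{enumerate}
Then $\Gamma$ is Gromov hyperbolic with constant~$H$, and $L(x,y)$ has Hausdorff distance at most~$H$ from every shortest $x$-$y$ path.
\end{prop}

\section{The underlying graph}\label{sec_under}

In this and the next section, $D$ is a $\delta$-hyperbolic digraph with root~$o$ and underlying graph~$\Gamma$, and \emph{bounded} means bounded by a constant that depends only on~$\delta$.
We set $c:=3\delta+2$.
Our first aim is to show that $\Gamma$ is Gromov hyperbolic.
We start by comparing geodesics from the root whose last vertices are close in~$\Gamma$.

\begin{lem}\label{lem_contract}
Let $P$ be an $o$-$x$ geodesic and $Q$ an $o$-$y$ geodesic, and let $n\geq 1$ be an integer with $\ud(x,y)\leq n$.
Then $Q\sub\cB^+_\delta(P)\cup N_{cn}(y)$.
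\end{lem}

\begin{proof}
If $\ud(x,y)\leq 1$, then $P$ and $Q$ form a triangle with a geodesic of length at most~$1$.
Whatever the direction of that geodesic, we obtain
\begin{equation}\label{eq_edge}
Q\sub\cB^+_\delta(P)\cup N_{\delta+1}(y).
\end{equation}
In general, let $y=y_0,\ldots,y_n=x$ be vertices with $\ud(y_i,y_{i+1})\leq 1$, and let $Q_i$ be an $o$-$y_i$ geodesic, where $Q_0=Q$ and $Q_n=P$.
We may assume that $Q$ has a vertex outside of $N_{(\delta+1)n}(y)$.
Let $z_0$ be the last one, so that $\ud(z_0,y)=(\delta+1)n+1$.
If $i<n$ and $z_i$ is a vertex on~$Q_i$ with $\ud(z_i,y_i)>(\delta+1)(n-i)$, then (\ref{eq_edge}) yields $z_{i+1}$ on~$Q_{i+1}$ with $d(z_{i+1},z_i)\leq\delta$, and we have $\ud(z_{i+1},y_{i+1})>(\delta+1)(n-i-1)$.
So we find $z_n$ on~$P$ with $d(z_n,z_0)\leq n\delta$.
The triangle formed by $Pz_n$, a $z_n$-$z_0$ geodesic and $Qz_0$ shows
\[
Qz_0\sub\cB^+_\delta(P)\cup N_{(n+1)\delta}(z_0)\sub\cB^+_\delta(P)\cup N_{cn}(y).
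\]
The rest of~$Q$ lies in $N_{cn}(y)$ by the choice of~$z_0$.
\end{proof}

\begin{lem}\label{lem_return}
Let $P$ be a geodesic starting at~$o$, let $u$ precede $v$ on~$P$, and let $n\geq 1$ be an integer with $\ud(u,v)\leq n$.
Then $uPv\sub N_{cn}(v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_contract}, a vertex $w$ on $uPv$ lies in $N_{cn}(v)$ or in $\cB^+_\delta(Pu)$.
In the second case, we have $d(o,w)\leq d(o,u)+\delta$.
Then $d(u,w)\leq\delta$ and hence $\ud(w,v)\leq\delta+n\leq cn$.
\end{proof}

\begin{thm}\label{thm_gromov}
There is an integer $H$, depending only on~$\delta$, such that the following hold.
\begin{enumerate}[\rm (i)]
\item\label{itm_gromov1} $\Gamma$ is Gromov hyperbolic with constant~$H$.
\item\label{itm_gromov2} Every $o$-$x$ geodesic lies in the $H$-neighbourhood of every shortest $o$-$x$ path of~$\Gamma$.
\item\label{itm_gromov3} If $Q$ is an $x$-$y$ geodesic, then every shortest $x$-$y$ path of~$\Gamma$ lies in $N_H(Q)$.
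\end{enumerate}
\end{thm}

\begin{proof}
For every vertex $x$, fix any $o$-$x$ geodesic~$P_x$.
Let $p(x,y)$ be the last vertex of~$P_x$ in $N_\delta(P_y)$ and set $A(x,y):=p(x,y)P_x$.

We first show that the distance between $p:=p(x,y)$ and $q:=p(y,x)$ is bounded.
Let $p'$ on~$P_y$ and $q'$ on~$P_x$ satisfy $\ud(p,p')\leq\delta$ and $\ud(q,q')\leq\delta$.
Then $p'$ precedes~$q$ and $q'$ precedes~$p$.
By Lemma~\ref{lem_contract}, applied to $P_yp'$ and $P_xp$, either $\ud(q',p)\leq c\delta$ or there is $w$ on $P_yp'$ with $\ud(w,q')\leq\delta$.
In the second case, we have $\ud(w,q)\leq2\delta$, and Lemma~\ref{lem_return} gives $\ud(p',q)\leq 2c\delta$.
So $\ud(p,q)\leq(2c+1)\delta$ in both cases.

Let $L(x,y)=L(y,x)$ be the union of $A(x,y)$, $A(y,x)$ and a shortest $p$-$q$ path.
Condition~(2) of Proposition~\ref{prop_guess} follows from~(\ref{eq_edge}).
For condition~(1), we note that $p(x,z)$ has distance at most $\delta$ from~$P_z$.
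So Lemma~\ref{lem_contract} implies $P_x\sub N_\delta(P_z)\cup N_{c\delta}(A(x,z))$.
Combining this with the same inclusion for $z$ and~$y$, we obtain
\begin{equation}\label{eq_three}
P_x\sub N_{2\delta}(P_y)\cup N_{c\delta+\delta}(L),\qquad\text{where }L:=L(x,z)\cup L(z,y).
\end{equation}
Let $v\neq p$ be a vertex of $A(x,y)$ in $N_{2\delta}(P_y)$.
Then $P_xv\sub N_\delta(P_y)\cup N_{2c\delta}(v)$ by Lemma~\ref{lem_contract}.
The successor of~$p$ on~$P_x$ does not lie in $N_\delta(P_y)$, so $v$ lies in $B:=N_{2c\delta+1}(p)$.
Thus, (\ref{eq_three}) shows that all vertices of $A(x,y)$ outside of~$B$ have bounded distance from~$L$.
The same is true for the vertices of~$B$, since $B$ either contains~$x$ or has a neighbour in $A(x,y)\smallsetminus B$.
By symmetry and since $\ud(p,q)$ is bounded, condition~(1) holds.

Proposition~\ref{prop_guess} now gives~(\ref{itm_gromov1}), and it shows that $L(x,y)$ has bounded Hausdorff distance from all shortest $x$-$y$ paths.
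As $\ud(o,p(x,o))\leq\delta$, Lemma~\ref{lem_return} implies $P_x\sub N_{c\delta}(L(x,o))$.
This proves~(\ref{itm_gromov2}), because the choice of~$P_x$ was arbitrary.
If $Q$ is an $x$-$y$ geodesic, then the triangle with sides $P_x$, $Q$ and~$P_y$ shows that all vertices of $A(x,y)$ and $A(y,x)$, except possibly their first ones, lie in $N_\delta(Q)$.
So $L(x,y)$ lies in a bounded neighbourhood of~$Q$, and (\ref{itm_gromov3}) follows.
\end{proof}

We call $|x|:=\ud(o,x)$ the \emph{level} of a vertex~$x$.
By Theorem~\ref{thm_gromov}\,(\ref{itm_gromov2}), every vertex $u$ on an $o$-$x$ geodesic satisfies
\begin{equation}\label{eq_level}
|u|+\ud(u,x)\leq|x|+2H.
\end{equation}

\section{A tree of strong components}\label{sec_tree}

In this section, we prove the structure theorem.
No edge leaves the set of vertices that a given vertex $z$ reaches.
Our key observation is that edges can enter this set only near a geodesic from the root to~$z$.
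Set $K:=2c^2+2\delta+1$.

\begin{lem}\label{lem_cone}
Let $P$ be an $o$-$z$ geodesic, and let $x$ be a vertex with $\ud(x,P)>K$.
If $z$ reaches~$x$, then $z$ reaches every neighbour of~$x$ in~$\Gamma$.
\end{lem}

\begin{proof}
Let $Q$ be a $z$-$x$ geodesic and $R$ an $o$-$x$ geodesic.
Let $w$ be the first vertex of~$Q$ outside of $\cB^+_\delta(P)$.
By hyperbolicity, there is $u$ on~$R$ with $d(w,u)\leq\delta$.
So $z$ reaches~$u$.
Moreover, we have $\ud(u,P)\leq2\delta+1$ and hence $\ud(u,x)>2c^2$.

Let $y$ be a neighbour of~$x$ and let $R'$ be an $o$-$y$ geodesic.
Since $\ud(o,y)\geq K>c$, there is $v$ on~$R'$ with $\ud(v,y)=c+1$.
By Lemma~\ref{lem_contract}, there is $u'$ on~$R$ with $d(u',v)\leq\delta$.
So $u'$ reaches~$y$.
As $\ud(u',x)\leq\delta+c+2\leq2c$, Lemma~\ref{lem_return} implies $u'R\sub N_{2c^2}(x)$.
Thus, $u$ precedes $u'$ on~$R$, and $z$ reaches~$y$.
\end{proof}

For $n\in\N$, let $V_n$ be the set of vertices of level at least~$n$.
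Consider the finest equivalence relation on~$V_n$ in which two vertices are equivalent whenever they are adjacent or lie in the same strong component of~$D$.
We call its classes the \emph{regions of level~$n$}.
Regions of different levels are regarded as distinct.
Each region $W$ of level $n\geq1$ lies in a unique region $W^-$ of level $n-1$, its \emph{parent}.
This makes the regions the nodes of a rooted tree~$\cW$.

The \emph{bottom} of a region $W$ of level~$n$ is the set $\beta(W):=\{x\in W\mid|x|=n\}$.
A shortest path from a vertex of~$W$ to~$o$ meets the bottoms of~$W$ and of all its ancestors.
Every vertex $x$ lies in the bottom of a unique region, which we denote by $W(x)$.
Set $k:=K+2H+1$.

\begin{lem}\label{lem_region}
Let $W$ be a region of level~$n$.
\begin{enumerate}[\rm (i)]
\item\label{itm_region1} If a vertex $z$ with $|z|\leq n-k$ reaches some vertex of~$W$, then it reaches all of them.
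\item\label{itm_region2} At most one strong component meets~$W$ and contains a vertex of level at most $n-k$.
\end{enumerate}
\end{lem}

\begin{proof}
By~(\ref{eq_level}), all vertices of an $o$-$z$ geodesic have level less than $n-K$.
So Lemma~\ref{lem_cone} applies to every vertex of~$W$ that $z$ reaches.
Since the set of vertices that $z$ reaches is a union of strong components, we obtain~(\ref{itm_region1}).
Two strong components as in~(\ref{itm_region2}) reach each other by~(\ref{itm_region1}), so they coincide.
\end{proof}

For a strong component $C$, let $m(C)$ be the least level of its vertices.
We say that $C$ \emph{dominates} a region $W$ of level~$n$ if, for some~$m$ with
\[
\max\{n-k,\ m(C)+2k\}\leq m\leq n,
\]
the region of level $m$ that contains~$W$ meets~$C$.

\begin{lem}\label{lem_dom}
Every region is dominated by at most one strong component.
The regions dominated by a given strong component form a subtree of~$\cW$, possibly an empty one.
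\end{lem}

\begin{proof}
Let $C$ and $C'$ dominate~$W$, as witnessed by levels $m\leq m'$.
Both meet the region of level~$m$ that contains~$W$.
We have $m(C)\leq m-2k$ and $m(C')\leq m'-2k\leq m-k$.
So $C=C'$ by Lemma~\ref{lem_region}\,(\ref{itm_region2}).

By the definition of regions, $C$ meets at most one region of each level.
So the regions of level at least $m(C)+2k$ that meet~$C$ form a finite or infinite path in~$\cW$.
The regions dominated by~$C$ are these and their descendants of at most $k$ generations.
\end{proof}

Set $r:=c(3k+2H)$ and $\Lambda:=4(K+r+H)$.
We call a region \emph{wide} if its bottom has diameter greater than~$\Lambda$.
The next lemma says that wide regions occur only alongside a strong component.

\begin{lem}\label{lem_wide}
Let $W$ be a region.
\begin{enumerate}[\rm (i)]
\item\label{itm_wide1} If $W$ is wide, then some strong component $C$ dominates both $W$ and~$W^-$, and $\beta(W)\sub N_r(C)$.
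\item\label{itm_wide2} If a strong component $C$ dominates~$W$, then $\beta(W)\sub N_{\Lambda+k}(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be wide and of level~$n$.
Then $n>\Lambda/2\geq3k$.
For $x\in\beta(W)$, let $P_x$ be an $o$-$x$ geodesic and let $Z_x$ be the set of its vertices $z$ with $n-3k\leq|z|\leq n-k$.
By~(\ref{eq_level}) and Lemma~\ref{lem_return}, we have $zP_x\sub N_r(x)$ for all $z\in Z_x$.

Let $x,y\in\beta(W)$ with $\ud(x,y)>\Lambda/2$, and let $z\in Z_x$ and $z'\in Z_y$.
We claim that $z$ reaches~$z'$.
Suppose that some $u$ on~$P_x$ has distance at most~$K$ from $z'P_y$.
Then $\ud(u,y)\leq K+r$, so $|u|\geq n-K-r$, and (\ref{eq_level}) gives $\ud(u,x)\leq K+r+2H$.
This contradicts $\ud(x,y)>\Lambda/2$.
Hence all vertices of $z'P_y$ have distance more than~$K$ from $P_xz$.
By Lemma~\ref{lem_region}\,(\ref{itm_region1}), the vertex $z$ reaches~$y$.
Applying Lemma~\ref{lem_cone} repeatedly, we can go backwards along~$P_y$ from $y$ to~$z'$.
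This proves the claim.

By symmetry, $Z_x\cup Z_y$ lies in one strong component whenever $\ud(x,y)>\Lambda/2$.
There are two vertices in $\beta(W)$ at distance more than~$\Lambda$, and every vertex has distance more than $\Lambda/2$ from one of them.
So all sets $Z_x$ lie in the same strong component~$C$, and $\beta(W)\sub N_r(C)$.
We have $m(C)\leq n-3k$, and the last vertex of level $n-k$ on any $P_x$ lies both in~$C$ and in the region of level $n-k$ that contains~$W$.
Thus, $C$ dominates $W$ and~$W^-$.
This shows~(\ref{itm_wide1}).

For~(\ref{itm_wide2}), let $W'\supseteq W$ be a region that witnesses the domination, and let $m$ be its level.
Then $\beta(W)\sub N_k(\beta(W'))$ and $C$ dominates~$W'$.
If $W'$ is wide, then $\beta(W')\sub N_r(C)$ by~(\ref{itm_wide1}) and Lemma~\ref{lem_dom}.
Otherwise, we use that $C$ is connected in~$\Gamma$ and so has a vertex of level exactly~$m$.
This vertex lies in $\beta(W')$, whence $\beta(W')\sub N_\Lambda(C)$.
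As $r\leq\Lambda$, the assertion follows.
\end{proof}

We can now prove our main result.
Recall that a \emph{bridge} of a graph is an edge that lies on no cycle.

\begin{thm}\label{thm_main}
For every $\delta$ there is $\lambda\geq1$ such that, for every rooted $\delta$-hyperbolic digraph~$D$, there is a graph $T$ on $V(D)$ with the following properties.
\begin{enumerate}[\rm (i)]
\item We have $\lambda^{-1}\ud(x,y)\leq d_T(x,y)\leq\lambda\ud(x,y)$ for all vertices $x,y$.
\item Every strong component of~$D$ induces a connected subgraph of~$T$.
\item Every edge of~$T$ between distinct strong components of~$D$ is a bridge of~$T$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct a larger graph~$T'$, whose metric we denote by~$d'$.
Its vertices are those of~$D$ and a new vertex $t_W$ for every region $W$ that is not dominated.
Its \emph{pieces} are the strong components of~$D$ and the singletons $\{t_W\}$.
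Two distinct vertices of the same strong component are joined in~$T'$ if their distance in~$\Gamma$ is at most $2H+1$.
If $x$ and $y$ lie in a strong component~$C$, then every shortest $x$-$y$ path of~$\Gamma$ lies in $N_H(C)$ by Theorem~\ref{thm_gromov}\,(\ref{itm_gromov3}).
So $C$ is connected in~$T'$ and
\begin{equation}\label{eq_piece}
d'(x,y)\leq\ud(x,y)\qquad\text{for all }x,y\in C.
\end{equation}

The \emph{label} of a region $W$ is the strong component that dominates it, if there is one, and $\{t_W\}$ otherwise.
Let $\psi\colon V(T')\to V(D)$ fix the vertices of~$D$ and map each $t_W$ into $\beta(W)$.
By Lemma~\ref{lem_wide}, we can choose for every $x\in V(D)$ a vertex $\varphi(x)$ in the label of $W(x)$ such that
\begin{equation}\label{eq_phi}
\ud(x,\psi(\varphi(x)))\leq\Lambda+k.
\end{equation}
We add two kinds of edges to~$T'$, which we call \emph{links}.
\begin{enumerate}[--]
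\item For every region $W$ whose label differs from that of~$W^-$, we choose adjacent vertices $x_W\in\beta(W)$ and $y_W\in\beta(W^-)$ and join $\varphi(x_W)$ to $\varphi(y_W)$.
\item For every strong component $C$ that is not a label, we choose $x_C\in C$ and join it to $\varphi(x_C)$.
\end{enumerate}
By Lemma~\ref{lem_dom}, the multigraph formed by the pieces and the links arises from~$\cW$ by contracting disjoint subtrees and adding leaves.
So it is a tree, and all links are bridges of~$T'$.
By~(\ref{eq_phi}), the map $\psi$ sends the two ends of any edge of~$T'$ to vertices at bounded distance in~$\Gamma$.

Next, we show that $d'(\varphi(x),\varphi(y))$ is bounded for adjacent vertices $x,y$ of~$\Gamma$.
If $u,v$ are any vertices such that $W(u)$ and $W(v)$ have the same label, then (\ref{eq_piece}) and (\ref{eq_phi}) give
\begin{equation}\label{eq_label}
d'(\varphi(u),\varphi(v))\leq\ud(u,v)+2(\Lambda+k).
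\end{equation}
The regions $W(x)$ and $W(y)$ are equal or adjacent in~$\cW$.
So we may assume that $W(y)$ is the parent of $W:=W(x)$ and has a different label.
Then $W$ is not wide by Lemma~\ref{lem_wide}\,(\ref{itm_wide1}).
Hence $\ud(x,x_W)\leq\Lambda$ and $\ud(y,y_W)\leq\Lambda+2$.
Applying (\ref{eq_label}) to these two pairs and using the link $\varphi(x_W)\varphi(y_W)$, we obtain the desired bound.

Now we show that $d'(x,\varphi(x))$ is bounded.
Let $C$ be the strong component of~$x$.
If $|x|\geq m(C)+2k$, then $C$ dominates $W(x)$, so $d'(x,\varphi(x))\leq\Lambda+k$.
It remains to consider the set
\[
C_0:=\{x\in C\mid|x|\leq m(C)+2k\}.
\]
Let $x,y\in C_0$ and let $v$ lie on a shortest $x$-$y$ path of~$\Gamma$.
Then $|v|\geq m(C)-H$, as $v\in N_H(C)$.
By Theorem~\ref{thm_gromov}\,(\ref{itm_gromov1}), some vertex $v'$ on a shortest path from $o$ to $x$ or to~$y$ has distance at most~$H$ from~$v$.
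Since $|v'|\geq m(C)-2H$, we get $\ud(v,\{x,y\})\leq2k+3H$.
Thus, $C_0$ has bounded diameter.
Moreover, $C_0$ contains a vertex $y$ with $d'(y,\varphi(y))\leq\Lambda+k$: either $C$ has a vertex of level exactly $m(C)+2k$, or $C=C_0$ is not a label and we take $y=x_C$.
For $x\in C_0$, all three summands in
\[
d'(x,\varphi(x))\leq d'(x,y)+d'(y,\varphi(y))+d'(\varphi(y),\varphi(x))
\]
are therefore bounded.

It follows that $d'(x,y)$ is bounded for adjacent vertices $x,y$ of~$\Gamma$.
Together with the property of~$\psi$, this shows that $d'$ and $\ud$ differ on $V(D)$ by at most a bounded factor.

It remains to remove the new vertices.
Each of them has the form $\varphi(x)$, so it has bounded distance from $V(D)$ in~$T'$.
For each of them, choose the first edge of a shortest path to $V(D)$.
The chosen edges are links.
They form a forest whose components have bounded diameter and contain exactly one vertex of~$D$ each.
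Contracting these components yields a graph $T$ as required.
\end{proof}

\begin{cor}\label{cor_quasitree}
Let $D$ be a rooted hyperbolic digraph.
The graph obtained from~$\Gamma$ by contracting all strong components of~$D$ is quasi-isometric to a tree.
In particular, if $D$ has no directed cycles, then $\Gamma$ is quasi-isometric to a tree.
\end{cor}

\begin{proof}
The identity between $\Gamma$ and~$T$ remains bi-Lipschitz if we contract the strong components in both graphs.
\end{proof}

\section{The boundary and the ends}\label{sec_bound}

In this section, we compare the boundary from~\cite{H-Bound} with the Gromov boundary of~$\Gamma$.
Except in Example~\ref{ex_tworoots}, $D$ is a locally finite hyperbolic digraph with root~$o$ that satisfies (B1) and~(B2).
We first show that finite directed distances are comparable to undirected ones.

\begin{lem}\label{lem_undistorted}
There is $\kappa\geq1$ such that the following hold for all vertices $x,y$.
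\begin{enumerate}[\rm (i)]
\item\label{itm_undist1} Some vertex $u$ satisfies $d(u,x)\leq\kappa\ud(x,y)$ and $d(u,y)\leq\kappa\ud(x,y)$.
\item\label{itm_undist2} If $x$ reaches~$y$, then $\ud(x,y)\leq d(x,y)\leq\kappa\ud(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $n:=\ud(x,y)\geq1$.
Let $P$ be an $o$-$x$ geodesic and $R$ an $o$-$y$ geodesic.
If $xy$ is an edge of~$D$, then $P\sub\cB^+_\delta(R)\cup\cB^-_{\delta+1}(y)$.
By (B2), every vertex $v$ of~$P$ in $\cB^-_{\delta+1}(y)$ satisfies $d(v,x)\leq f(\delta+1)$.
So $d(o,x)\leq d(o,y)+\kappa_0$ for $\kappa_0:=\delta+f(\delta+1)+1$, and clearly $d(o,y)\leq d(o,x)+1$.
Hence $d(o,\cdot)$ is $\kappa_0$-Lipschitz on~$\Gamma$.
In particular, $d(u,v)\leq\kappa_0\ud(u,v)$ whenever $u$ precedes $v$ on a geodesic starting at~$o$.

For general $x$ and~$y$, let $v$ be the last vertex of~$R$ in $\cB^+_\delta(P)$, and let $u$ on~$P$ satisfy $d(u,v)\leq\delta$.
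Lemma~\ref{lem_contract} gives $\ud(v,y)\leq cn+1$, so $\ud(u,x)\leq(c+1)n+\delta+1$.
Thus, $d(u,x)$ and $d(u,y)$ are at most $\kappa_1n$ for some constant~$\kappa_1$.

If $x$ reaches~$y$, then a triangle on $u$, $x$ and~$y$ shows that an $x$-$y$ geodesic is covered by at most $2\kappa_1n+2$ out-balls and in-balls of radius~$\delta$.
By (B1) and (B2), each of them contains at most $f(\delta)+1$ of its vertices.
This proves~(\ref{itm_undist2}).
\end{proof}

By Lemma~\ref{lem_undistorted}\,(\ref{itm_undist2}), the metric of $\Gamma[C]$ is bi-Lipschitz equivalent to~$\ud$, uniformly for all strong components~$C$.
So, at the cost of a larger~$\lambda$, we may and will assume from now on that the graph $T$ of Theorem~\ref{thm_main} satisfies $T[C]=\Gamma[C]$ for all~$C$.
The subgraph $\Gamma[C]$ is convex in~$T$.
Hence it is Gromov hyperbolic, and its Gromov boundary $\rand\Gamma[C]$ is a subspace of $\rand T=\rand\Gamma$.

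Let us recall the boundary from \cite[Section~5]{H-Bound}.
Since $D$ is locally finite, we may use finite vertex sets instead of the balls used there.
A ray or anti-ray $R$ is \emph{quasi-geodesic} if the lengths of its subpaths $uRv$ are bounded by an affine function of $d(u,v)$.
For two such rays or anti-rays, $R\leq Q$ means that, for some $\ell\in\N$, every finite vertex set is avoided by a directed $R$-$Q$ path of length at most~$\ell$.
This is a quasiorder.
The classes of the associated equivalence relation form the \emph{boundary} $\rand D$, which is ordered by~$\leq$.
We identify the \emph{f-boundary} $\rand^fD$, or forward boundary, with the set of boundary points that contain a ray.

By Lemma~\ref{lem_undistorted}\,(\ref{itm_undist2}), quasi-geodesic rays and anti-rays of~$D$ are quasi-geodesics of~$\Gamma$.
So they have limits in $\rand\Gamma$, and $R\leq Q$ implies that the limits of $R$ and~$Q$ agree.
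This defines a map $\pi\colon\rand D\to\rand\Gamma$.

\begin{thm}\label{thm_boundary}
The following hold.
\begin{enumerate}[\rm (i)]
\item\label{itm_bound1} The map $\pi$ restricts to a bijection $\rand^fD\to\rand\Gamma$.
For $\zeta\in\rand\Gamma$, the corresponding point $\hat\zeta\in\rand^fD$ is the least element of $\pi^{-1}(\zeta)$.
\item\label{itm_bound2} Every connected component of $\rand\Gamma$ with more than one point is a connected component of $\rand\Gamma[C]$ for some strong component~$C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\zeta\in\rand\Gamma$, and take geodesics from~$o$ to vertices that converge to~$\zeta$.
They are uniform quasi-geodesics of~$\Gamma$.
By local finiteness, a subsequence converges to a geodesic ray, and this ray has limit~$\zeta$.

For~(\ref{itm_bound1}), it remains to show that $R\leq Q$ whenever $R=x_0x_1\ldots$ is a quasi-geodesic ray and $Q$ is a quasi-geodesic ray or anti-ray with the same limit.
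By the stability of quasi-geodesics, there is $m\in\N$ such that $R\sub N_m(Q)$ and such that, for all $i\leq j$, the vertex $x_i$ has distance at most~$m$ from a shortest $o$-$x_j$ path.
Then $|x_j|\geq|x_i|+\ud(x_i,x_j)-2m$.
So there is $s\in\N$ with $|x_{i+s}|\geq|x_i|+k+m$ for all~$i$.
Let $y_i$ be a vertex on~$Q$ with $\ud(x_{i+s},y_i)\leq m$.
Then $x_{i+s}$ and $y_i$ lie in the same region of level $|x_i|+k$.
By Lemma~\ref{lem_region}\,(\ref{itm_region1}), the vertex $x_i$ reaches~$y_i$, and Lemma~\ref{lem_undistorted} gives $d(x_i,y_i)\leq\kappa(s+m)$.
This shows $R\leq Q$.

Every bridge of~$T$ splits $\rand T$ into two open sets.
Hence, if $\zeta\neq\zeta'$ lie in a connected component $Z$ of $\rand T$, then a two-way infinite shortest path of~$T$ between them uses no bridge.
So it lies in a strong component~$C$.
Any two strong components are separated by a bridge, so $\zeta$ determines~$C$.
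Thus, $Z\sub\rand\Gamma[C]$, which proves~(\ref{itm_bound2}).
\end{proof}

To state Hamann's problem, we need Zuther's ends~\cite{Zuther} and the two topologies from \cite[Section~7]{H-Bound}.
For arbitrary rays or anti-rays, $R\preccurlyeq Q$ means that there are infinitely many disjoint directed $R$-$Q$ paths.
The classes of the associated equivalence relation are the \emph{ends} of~$D$.
They are ordered by~$\preccurlyeq$, and the \emph{components} of this order are those of its comparability graph.
As $R\leq Q$ implies $R\preccurlyeq Q$, every boundary point lies in an end.

For $\mu\in\rand D$ and a finite vertex set~$F$, let $C^-(\mu,F)$ be the set of vertices $y$ for which $\mu$ contains a ray $R$ such that, for every $z$ on~$R$, some $y$-$z$ geodesic avoids~$F$.
The basic neighbourhood of $\omega\in\rand D$ in the topology $\cO_b$ that is given by~$F$ consists of all $\mu\leq\omega$ and of all boundary points with an element inside $C^-(\mu,F)$ for some $\mu\leq\omega$.
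The basic neighbourhoods for $\cO_f$ are defined dually, using anti-rays, $z$-$y$ geodesics and the points $\mu\geq\omega$.
A set is open if it contains a basic neighbourhood of each of its points.
A subset of $\rand D$ is \emph{semiconnected} if it has no partition into two non-empty sets that are relatively open in both topologies.
Note that comparable points always lie in the same class of such a partition.
The maximal semiconnected sets are the \emph{semiconnected components}.

The question in \cite[Problem~10.4]{H-Bound} is whether (\ref{itm_ends2}) and (\ref{itm_ends3}) below are equivalent.
For rooted digraphs, both turn out to describe the ends of~$\Gamma$.

\begin{thm}\label{thm_ends}
For $\eta,\mu\in\rand D$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item\label{itm_ends1} The points $\pi(\eta)$ and $\pi(\mu)$ lie in the same connected component of $\rand\Gamma$.
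\item\label{itm_ends2} The ends of~$D$ containing $\eta$ and $\mu$ lie in the same component of~$\preccurlyeq$.
\item\label{itm_ends3} The points $\eta$ and $\mu$ lie in the same semiconnected component of $\rand D$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (\ref{itm_ends1}) says that $\eta$ and $\mu$ belong to the same end of~$\Gamma$.
If $R\preccurlyeq Q$, then $R$ and $Q$ belong to the same end of~$\Gamma$.
So (\ref{itm_ends2}) implies~(\ref{itm_ends1}).
If $F$ is a finite vertex set and $U$ is a component of $\Gamma-F$, then the boundary points whose elements eventually lie in~$U$ form a set that is open in both topologies, as the basic neighbourhoods given by~$F$ show.
So (\ref{itm_ends3}) implies~(\ref{itm_ends1}).

Let $Z$ be a connected component of $\rand\Gamma$ and set $\hat Z:=\{\hat\zeta\mid\zeta\in Z\}$.
By Theorem~\ref{thm_boundary}\,(\ref{itm_bound1}), every point of $\pi^{-1}(Z)$ is comparable to a point of~$\hat Z$.
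For the remaining implications, it thus suffices to show that $\hat Z$ lies in one end of~$D$ and is connected with respect to~$\cO_b$.
We may assume $|Z|>1$, so that $Z\sub\rand\Gamma[C]$ for a strong component~$C$.
Taking limits of geodesics in~$C$, we find for every $\zeta\in Z$ a geodesic ray $R_\zeta\in\hat\zeta$ inside~$C$.

All the rays $R_\zeta$ belong to the same end of $\Gamma[C]$.
Every edge of $\Gamma[C]$ can be replaced by a directed path of length at most~$\kappa$ in either direction.
So any two of these rays are joined by directed paths in both directions outside every finite set, and they lie in the same end of~$D$.

Finally, let $\zeta\in Z$ and let $F$ be a finite vertex set.
Since the geodesics of~$D$ are uniform quasi-geodesics of~$\Gamma$, there is an open neighbourhood $U$ of~$\zeta$ in $\Gamma\cup\rand\Gamma$ such that all geodesics with both end vertices in~$U$ avoid~$F$.
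For $\zeta'\in Z\cap U$, both $R_\zeta$ and $R_{\zeta'}$ have subrays in $U\cap C$.
So a subray of $R_{\zeta'}$ lies in $C^-(\hat\zeta,F)$.
Thus, the map $\zeta\mapsto\hat\zeta$ is continuous on~$Z$ with respect to~$\cO_b$, and $\hat Z$ is connected.
\end{proof}

The problem was posed for digraphs with a finite \emph{base}, that is, a finite set $S$ such that every vertex reaches or is reached from a vertex of~$S$.
In that generality, the answer is negative.

\begin{ex}\label{ex_tworoots}
For all $n\in\N$, take rays $A^n=a^n_0a^n_1\ldots$ and $B^n=b^n_0b^n_1\ldots$ and anti-rays $X^n=\ldots x^n_1x^n_0$, $Y^n=\ldots y^n_1y^n_0$ and $Z^n=\ldots z^n_1z^n_0$, all pairwise disjoint.
For all $i,n\in\N$, add edges
\begin{enumerate}[--]
\item from $a^n_i$ to $x^n_i$, to $y^n_i$ and to~$z^n_i$,
\item from $b^n_i$ to $y^n_i$ and to $x^{n+1}_i$,
\item from $z^n_0$ to $a^{n+1}_0$ and from $b^n_0$ to $b^{n+1}_0$.
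\end{enumerate}
The resulting digraph has bounded degree, no directed cycles and the base $\{a^0_0,b^0_0\}$.
Geodesics are unique.
A directed path is a geodesic unless it has a subpath $u_{j-1}u_jv_jv_{j-1}$, where $u_0u_1\ldots$ is one of the given rays and $\ldots v_1v_0$ is one of the given anti-rays.
So if the composition of two geodesics $P$ and $Q$ is not a geodesic, then the third side of the triangle arises from it by replacing one subpath $u_i\ldots u_jv_j\ldots v_i$ with the edge $u_iv_i$, where $u_i\ldots u_j$ lies on~$P$ and $v_j\ldots v_i$ lies on~$Q$.
The edges $u_lv_l$ show that the digraph is $1$-hyperbolic.
Hence it satisfies (B1) and~(B2).

We have $A^n\leq X^n,Y^n,Z^n$ and $B^n\leq Y^n,X^{n+1}$.
So the boundary points of all the given rays and anti-rays form a semiconnected set.
Let $\omega$ be the boundary point of the geodesic ray $R=a^0_0z^0_0a^1_0z^1_0\ldots$.
For every finite set~$F$, all but finitely many $Z^n$ lie in $C^-(\omega,F)$.
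So $\omega$ lies in the same semiconnected component as those points.

On the other hand, a ray or anti-ray that meets $R$ only finitely often eventually lies in one of the given ones or in $b^0_0b^1_0\ldots$.
For each of these, a finite subpath of~$R$ meets all directed paths between it and~$R$.
So the end of~$R$ is a component of $\preccurlyeq$ on its own.
\end{ex}

\section{Cancellative hyperbolic monoids}\label{sec_monoids}

The \emph{Cayley digraph} of a monoid or semigroup with respect to a finite generating set~$A$ has an edge from $x$ to $xa$ for every element $x$ and every $a\in A$.
The monoid or semigroup is \emph{hyperbolic} if one of these digraphs is hyperbolic.
The identity of a monoid is a root, so Theorems~\ref{thm_gromov} and~\ref{thm_main} apply to all hyperbolic monoids.
The strong components are the $\mathcal R$-classes.
Note that the quasi-isometry type of the underlying graph, the \emph{undirected Cayley graph}, does not depend on~$A$.

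In the cancellative case, all strong components are isomorphic, and we have to understand the ways of arranging copies of one graph in a tree.
A \emph{tree of copies} of a connected graph $Y$ is a connected graph together with a partition into induced copies of~$Y$ such that all other edges, the \emph{links}, are bridges.
It is \emph{uniform} if it has bounded degree and if, for some~$s$, the vertices incident with links are \emph{$s$-dense} in every copy, that is, every vertex of the copy has distance at most $s$ from one of them within that copy.
The proof of the following lemma adapts the idea of sliding edges from Papasoglu and Whyte~\cite{PW}; see also~\cite{H-Amalg}.

\begin{lem}\label{lem_copies}
Let $Y$ be an infinite, connected, locally finite, vertex-transitive graph.
Then any two uniform trees of copies of~$Y$ are bi-Lipschitz equivalent.
\end{lem}

\begin{proof}
Take a uniform tree of copies of~$Y$ and fix a root copy.
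Every other copy has a unique link that leads towards the root copy, its \emph{stem}.
The end of the stem in that copy is its \emph{entrance} and the other end is its \emph{foot}.
We will modify the graph until every vertex is the foot of exactly two stems.
Since $Y$ is vertex-transitive, this property determines the graph up to isomorphism.

Suppose that we move the feet of some stems such that the old and the new foot are always joined by a path of uniformly bounded length that contains no moved stem.
Then the identity is bi-Lipschitz, and the new graph is connected and has bounded degree.
It is again a tree of copies with the same stems, because every link is still assigned to exactly one copy, the root copy has no link assigned to it and every other copy has exactly one.
We perform two such modifications.

As $Y$ is infinite and each copy has at most one entrance, the feet are $s$-dense in every copy for some~$s$.
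In each copy, choose a maximal set of feet with pairwise distances greater than $2s+1$, and mark one stem at each chosen foot.
Every foot has another foot of its copy within distance $2s+1$.
So the feet of the marked stems and the feet of the unmarked stems are both $(3s+1)$-dense in every copy.
Let $b$ be the size of a ball of radius $3s+1$ in~$Y$.
Since $Y$ is infinite, every copy other than the root copy contains the feet of $2b$ unmarked stems within uniformly bounded distance from its entrance.
If the stem of the copy is marked and has foot~$v$, then we move the feet of these $2b$ stems to the ball of radius $3s+1$ around~$v$ in the copy of~$v$, two to each vertex.
The only links on the connecting paths are marked stems, which are not moved.
Afterwards, every vertex is the foot of at least two and at most $\Delta$ stems, for some $\Delta\in\N$.
We call these its \emph{own} stems.

For the second modification, we treat the copies in the order of their current distance from the root copy.
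When a vertex $v$ is treated, it will have received at most one further stem, which stays at~$v$.
We let $v$ keep one of its own stems if it has received a stem, and two otherwise.
Let $e$ be an own stem that $v$ keeps.
We move the feet of the own stems that $v$ does not keep to distinct vertices of the copy with stem~$e$, within distance $\Delta$ from its entrance.
Each copy receives stems only from the foot of its stem, so indeed no vertex receives more than one.
The only link on the connecting paths is~$e$, which is not moved.
Now every vertex is the foot of exactly two stems.
\end{proof}

Let $M$ be a cancellative monoid with finite generating set~$A$ and group of units~$G$.
Every element with a one-sided inverse is a unit.
So $A\cap G$ generates~$G$, the strong components of the Cayley digraph are the cosets $xG$, and each of them induces a copy of the Cayley digraph of~$G$.
All in- and out-degrees are at most~$|A|$.
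Hence, if the Cayley digraph is hyperbolic, then Section~\ref{sec_bound} applies to it.

Let $g\in M\smallsetminus G$.
The powers of~$g$ are pairwise distinct.
We say that $x$ and $y$ lie in the same \emph{$g$-orbit} if $xg^m=yg^n$ for some $m,n\in\N$.
The next lemma deals with the exceptional case of the classification.

\begin{lem}\label{lem_ray}
Let $M$ be a finitely generated cancellative monoid with a non-unit $g$ such that there are only finitely many $g$-orbits.
Then the undirected Cayley graph of~$M$ is quasi-isometric to a ray, and the Cayley digraph has no anti-ray.
\end{lem}

\begin{proof}
As $g$ is not a unit, the $g$-orbit of~$1$ is $O:=\{g^n\mid n\in\N\}$.
By left cancellativity, left multiplication permutes the $g$-orbits.
The image of~$M$ in the symmetric group on these orbits is a finite group.
Let $F\sub M$ be a finite set that contains~$1$ and maps onto this group.
For every $x\in M$, there is $z\in F$ such that $xz$ and $zx$ act trivially and thus lie in~$O$.

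So we can choose $z_x\in F$ and $\nu(x)\in\N$ with $xz_x=g^{\nu(x)}$, where $z_x=1$ for $x\in O$.
Let $y=xa$ with $a\in A$, and set $j:=|\nu(x)-\nu(y)|$.
Cancelling~$x$, we obtain $az_y=z_xg^j$ or $z_x=az_yg^j$.
This leaves only finitely many possibilities for~$j$.
Hence $\nu$ is Lipschitz.
The map $n\mapsto g^n$ is Lipschitz, too, we have $\nu(g^n)=n$, and the distance between $x$ and $g^{\nu(x)}$ is uniformly bounded.
So $\nu$ is a quasi-isometry onto~$\N$.

Let $y\in M$ and assume $xu=y$.
There are $z,z'\in F$ and $m,n\in\N$ with $zx=g^m$ and $uz'=g^n$.
Then $zyz'=g^{m+n}$, which bounds $m$ in terms of~$y$.
Since $z$ and $m$ determine~$x$, only finitely many vertices reach~$y$.
So there is no anti-ray.
\end{proof}

\begin{thm}\label{thm_class}
Let $M$ be a finitely generated cancellative hyperbolic monoid with undirected Cayley graph~$\Gamma$.
Then its group of units $G$ is a hyperbolic group and exactly one of the following holds.
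\begin{enumerate}[\rm (i)]
\item\label{itm_class1} $M=G$.
\item\label{itm_class2} $M\neq G$, the group $G$ is finite, $\Gamma$ is quasi-isometric to a ray, and the Cayley digraph has no anti-ray.
\item\label{itm_class3} $M\neq G$ and $\Gamma$ is quasi-isometric to the group $G\ast F_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be a finite generating set with hyperbolic Cayley digraph, and let $Y$ be the undirected Cayley graph of~$G$ with respect to $A\cap G$.
By Theorem~\ref{thm_main} and the remarks after Lemma~\ref{lem_undistorted}, the graph $Y$ is Gromov hyperbolic, and $\Gamma$ is $\lambda$-bi-Lipschitz equivalent to a tree $T$ of copies of~$Y$ whose copies are the cosets $xG$.
Since $\Gamma$ has bounded degree, so does~$T$.
Let us assume $M\neq G$ and let $g\in A\smallsetminus G$.

First, let $G$ be infinite.
For every $x\in M$, the vertices $x$ and $xg$ lie in distinct copies and have distance at most $\lambda$ in~$T$.
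So $T$ is uniform.
The Cayley graph of $G\ast F_2$ with respect to $A\cap G$ and a basis of~$F_2$ is a uniform tree of copies of~$Y$ as well.
Lemma~\ref{lem_copies} gives~(\ref{itm_class3}).

Now let $G$ be finite.
If there are only finitely many $g$-orbits, then Lemma~\ref{lem_ray} gives~(\ref{itm_class2}).
So we assume that there are infinitely many.
Contracting the copies in~$T$ yields a tree $T_0$ of bounded degree and a quasi-isometry $q$ from $\Gamma$ onto~$T_0$.
Since $\Gamma$ has bounded degree, there is $N\in\N$ such that each edge of~$T_0$ separates $q(y)$ from $q(yg)$ for at most $N$ elements~$y$.
Let $x_0,\ldots,x_{2N}$ lie in distinct $g$-orbits.

Let $x\in M$.
All $q(xx_i)$ lie in a ball $B$ around $q(x)$ whose radius does not depend on~$x$.
The elements $xx_ig^n$ with $0\leq i\leq2N$ and $n\in\N$ are pairwise distinct.
So each of the $2N+1$ sequences $(q(xx_ig^n))_{n\in\N}$ eventually stays in an infinite component of $T_0-B$.
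At some step, it crosses the edge between $B$ and that component.
By the choice of~$N$, there are at least three infinite components of $T_0-B$.
Thus, every vertex of~$T_0$ has uniformly bounded distance from a vertex whose deletion leaves at least three infinite components.
All trees of bounded degree with this property are quasi-isometric to the $3$-regular tree, see~\cite{MSW}.
So is $G\ast F_2$, which has a non-abelian free subgroup of finite index.
This gives~(\ref{itm_class3}).
\end{proof}

All cases occur.
The monoid $\N$ satisfies~(\ref{itm_class2}).
For a hyperbolic group~$G$, the monoid free product $G\ast\N\ast\N$ has a Cayley digraph that consists of copies of a symmetric Cayley digraph of~$G$ joined by bridges.
So it is hyperbolic, and it satisfies~(\ref{itm_class3}).

\section{Boundaries and word problems of semigroups}\label{sec_appl}

In this section, we apply the classification.
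We write $\rand M$ and $\rand^fM$ for the boundaries of a hyperbolic Cayley digraph of~$M$.
By Theorem~\ref{thm_boundary}, we may give $\rand^fM$ the compact metrisable topology of $\rand\Gamma$.

\begin{cor}\label{cor_boundaries}
Let $M$ be a finitely generated cancellative hyperbolic monoid with group of units~$G$, and assume $M\neq G$.
Then either $\rand M$ is a single point, or $\rand^fM$ is homeomorphic to the Gromov boundary of $G\ast F_2$ and $M$ has $2^{\aleph_0}$ ends.

In particular, a space is the f-boundary of a finitely generated cancellative hyperbolic monoid if and only if it is a single point or the boundary of a hyperbolic group.
\end{cor}

\begin{proof}
This follows from Theorems~\ref{thm_class} and~\ref{thm_boundary}\,(\ref{itm_bound1}).
For the number of ends, we use Theorem~\ref{thm_ends} and the fact that $G\ast F_2$ has $2^{\aleph_0}$ ends.
\end{proof}

\begin{cor}\label{cor_size}
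Let $S$ be a finitely generated cancellative hyperbolic semigroup.
Then $|\rand S|\in\{0,1,2,2^{\aleph_0}\}$.
If $S$ has finitely many ends and $|\rand S|\neq1$, then $S$ is a group.
\end{cor}

\begin{proof}
For monoids, this follows from Corollary~\ref{cor_boundaries}, since the boundary of a hyperbolic group has $0$, $2$ or $2^{\aleph_0}$ points.
If $S$ has no identity, then the monoid $S^1$ obtained by adjoining one is cancellative and not a group.
Left multiplication by any $s\in S$ maps its Cayley digraph isomorphically onto the part of the Cayley digraph of~$S$ that $s$ reaches.
So $S^1$ is hyperbolic.
As no edge enters~$1$, it has the same boundary and the same ends as~$S$.
\end{proof}

In \cite[Corollary~11.2]{H-Bound}, the boundary is assumed to be a $T_1$ space, and \cite[Problem~11.3]{H-Bound} asks for a finitely generated right cancellative hyperbolic semigroup for which the pseudo-semimetric constructed there on the boundary is not a semimetric.
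Since $\eta\leq\mu$ implies that the distance from $\eta$ to~$\mu$ is~$0$, it suffices to find two distinct comparable boundary points.
This is possible even in a cancellative monoid.

\begin{ex}\label{ex_cab}
Let $M:=\langle a,b,c\mid cab=a\rangle$.
The rule $cab\to a$ shortens words and has no overlaps.
So every element has a unique \emph{reduced} representative, one without the factor $cab$, and this is its unique shortest representative.
On reduced words, left multiplication by a generator prepends that letter, except that $c$ maps $abw$ to $aw$.
These three maps are injective, so $M$ is left cancellative.
By symmetry, it is cancellative.
Its only unit is~$1$, so the Cayley digraph has no directed cycles.

Every geodesic triangle is a left translate of one that starts at~$1$.
Its sides $P$, $Q$ and $R$ are labelled by reduced words $p$, $q$ and~$w$ with $pq=w$ in~$M$.
If $pq$ is reduced, then $R$ is the composition of $P$ and~$Q$.
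Otherwise, there are $n\geq1$ and words $u,v$ with $w=uav$ such that $(p,q)$ is $(uc^n,ab^nv)$ or $(uc^na,b^nv)$.
Then every vertex of the triangle lies on two sides, except possibly the vertices $uc^i$ on~$P$ and $uc^ia$ on~$Q$ for $1\leq i\leq n$.
The edges from $uc^i$ to $uc^ia$ show that $M$ is $1$-hyperbolic.

The vertices $c^i$ form a geodesic ray~$R_1$.
The vertices $c^ia$ form a geodesic anti-ray~$R_2$, whose edges are labelled by~$b$.
The edges labelled by~$a$ show $R_1\leq R_2$.
There is no directed $R_2$-$R_1$ path, since the relation preserves the number of letters~$a$.
So $R_1$ and $R_2$ lie in distinct comparable boundary points.
\end{ex}

Following Duncan and Gilman~\cite{DG}, the \emph{word problem} of a monoid with finite generating set~$A$ is the language of all words $u\#v^{\mathrm{rev}}$ such that $u,v\in A^*$ represent the same element.
Here, $\#$ is a new letter and $v^{\mathrm{rev}}$ is the reverse of~$v$.
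Whether this language is context-free does not depend on~$A$.
By Muller and Schupp~\cite{MuSch} and Dunwoody~\cite{Dunwoody}, a finitely generated group has context-free word problem if and only if it is virtually free.
Their triangulation argument and our classification lead to the following result.

\begin{thm}\label{thm_CF}
Let $M$ be a finitely generated cancellative hyperbolic monoid.
Then the following are equivalent.
\begin{enumerate}[\rm (i)]
\item\label{itm_CF1} The group of units $G$ of~$M$ is virtually free.
\item\label{itm_CF2} The undirected Cayley graph $\Gamma$ of~$M$ is quasi-isometric to a tree.
\item\label{itm_CF3} The word problem of~$M$ is context-free.
\end{enumerate}
In particular, these properties hold if $G$ is finite.
\end{thm}

\begin{proof}
Let $A$ be a finite generating set with hyperbolic Cayley digraph.
Theorem~\ref{thm_class} shows that (\ref{itm_CF1}) implies~(\ref{itm_CF2}).
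Intersecting the word problem with the regular language $(A\cap G)^*\#$ shows that (\ref{itm_CF3}) implies~(\ref{itm_CF1}).

Let us assume~(\ref{itm_CF2}).
Consider a cyclic sequence of vertices of a rooted tree in which consecutive terms have distance at most~$h$.
If we delete a term of maximum distance from the root, then its two neighbours in the sequence have distance at most~$h$, too.
Repeating this, we find $\ell\in\N$ such that every cyclic sequence of vertices of~$\Gamma$ with consecutive terms equal or adjacent, viewed as a polygon, has a triangulation whose edges join vertices at distance at most~$\ell$.

Let $B$ be the finite set of all $s\in M$ with $d(1,s)\leq\kappa\ell$, where $\kappa$ is as in Lemma~\ref{lem_undistorted}.
We define a grammar with variables $X_s$, $X'_s$ and $Y_{s,t}$ for $s,t\in B$ and with start variable $Y_{1,1}$.
Its rules are the following, whenever all indices lie in~$B$:
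\begin{enumerate}[--]
\item $X_a\to a$ and $X'_a\to a$ for $a\in A$;
\item $X_{st}\to X_sX_t$ and $X'_{st}\to X'_tX'_s$ and $Y_{s,s}\to\#$;
\item $Y_{s,t}\to X_pY_{s',t'}$ if $s'x=t'y$ implies $spx=ty$ for all $x,y\in M$;
\item $Y_{s,t}\to Y_{s',t'}X'_p$ if $s'x=t'y$ implies $sx=tpy$ for all $x,y\in M$.
\end{enumerate}
By induction, $X_s$ derives only representatives of~$s$, the variable $X'_s$ derives only their reverses, and $Y_{s,t}$ derives only words $u\#v^{\mathrm{rev}}$ with $su=tv$ in~$M$.

Conversely, let $u$ and $v$ represent the same element, and let $u_0\ldots u_m$ and $v_0\ldots v_n$ be the directed paths from~$1$ with these labels.
Triangulate the polygon $u_0,\ldots,u_m,v_n,\ldots,v_0$ as above.
If $u_iu_j$ with $i<j$ is an edge of the triangulation, then the subword of~$u$ between these positions represents an element $p\in B$, by Lemma~\ref{lem_undistorted}\,(\ref{itm_undist2}) and left cancellativity.
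By induction on $j-i$, the variable $X_p$ derives this subword.
The same holds for the reversed subwords of~$v$ and the variables~$X'_p$.

For every edge $u_iv_j$ of the triangulation, Lemma~\ref{lem_undistorted}\,(\ref{itm_undist1}) lets us choose $w\in M$ and $s,t\in B$ with $u_i=ws$ and $v_j=wt$.
For $u_0v_0$, we choose $w=s=t=1$.
Note that $sx=ty$ is equivalent to $u_ix=v_jy$.
We show by downward induction on $i+j$ that $Y_{s,t}$ derives the subword of $u\#v^{\mathrm{rev}}$ between the positions $u_i$ and~$v_j$.
For $u_mv_n$, we have $s=t$, and this subword is~$\#$.
Every other edge $u_iv_j$ lies in a triangle with third corner $u_{i'}$ for some $i'>i$ or $v_{j'}$ for some $j'>j$.
In the first case, let $p$ belong to $u_iu_{i'}$ and let $(s',t')$ belong to $u_{i'}v_j$.
Then $s'x=t'y$ implies $u_ipx=v_jy$ and hence $spx=ty$.
So $Y_{s,t}\to X_pY_{s',t'}$ is a rule, and we can apply induction.
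The second case is symmetric.
Thus, the grammar generates the word problem.
\end{proof}

For right cancellative monoids, Theorems~\ref{thm_main}, \ref{thm_boundary} and~\ref{thm_ends} still hold, but the strong components need no longer be cosets of a group.
There is also less algebraic control, as such monoids need not be recursively presented~\cite{GK}.
This leaves the following question open.

\begin{prob}
Which compact spaces are f-boundaries of finitely generated right cancellative hyperbolic monoids?
\end{prob}

\end{document}
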